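\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\KK}{\mathbb K}
\newcommand{\Sh}{\mathbb S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\Hf}{\mathfrak H}
\newcommand{\frs}{\mathfrak s}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\unit}{\boldsymbol 1}
\newcommand{\hGamma}{\widehat\Gamma}
\newcommand{\hc}{\hat c}
\newcommand{\iu}{\mathtt i}
\newcommand{\ov}{\overline}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\FJRW}{\mathrm{FJRW}}
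\newcommand{\nar}{\mathrm{nar}}
\newcommand{\amb}{\mathrm{amb}}
\newcommand{\MF}{\mathrm{MF}^{\mathrm{gr}}(W)}
\newcommand{\Gr}{\mathsf{Gr}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\fr}[1]{\langle #1\rangle}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}

\title[LG/CY correspondence, shift operators and Hilbert series]
{Landau-Ginzburg/Calabi-Yau Correspondence,\\ Shift Operators and Hilbert Series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chiodo, Iritani and Ruan proved that the quantum $D$-module of a Calabi-Yau
hypersurface in a Gorenstein weighted projective space continues analytically
to that of the corresponding FJRW theory, and that the continuation acts on
$\hGamma$-integral structures by Orlov equivalence. We give a short proof.
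The FJRW mirror theorem comes from one localization identity for a shift
operator. Orlov's functor, read on Hilbert series, supplies the kernel of a
Mellin-Barnes integral. The global $D$-module is then the Rees module of a
filtered local system.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
The Landau-Ginzburg/Calabi-Yau correspondence predicts that two theories
attached to one polynomial are limits of a single family \cite{Wi}. Let
$W(x_1,\dots,x_N)$ be weighted homogeneous of degree $d$, for coprime positive
weights $w_j$, with an isolated critical point at the origin. Throughout,
\[
d=w_1+\dots+w_N\quad\text{(Calabi-Yau)},\qquad
w_j\mid d\ \text{ for all }j\quad\text{(Gorenstein)}.
\]
The two theories are the following.
\begin{itemize}
\item The Gromov-Witten (GW) theory of the stack
$X=\{W=0\}\subset\PP(w_1,\dots,w_N)$. Its category of branes is $D^b(X)$.
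\item The Fan-Jarvis-Ruan-Witten (FJRW) theory of $(\CC^N,W,\bmu_d)$. Its branes
form the category $\MF$ of graded matrix factorizations.
\end{itemize}
In genus zero each theory has a quantum $D$-module, and the $\hGamma$-integral
structure \cite{Ir1,KKP,CIR} assigns to a brane a flat section of it. The two
categories are related by Orlov's equivalences $\Phi_l$, $l\in\ZZ$ \cite{Or}.
Our purpose is a simpler proof of the main theorem of \cite{CIR}; the precise
statement is Theorem \ref{thm:main}.

\begin{thm}[Chiodo-Iritani-Ruan]\label{thm:intro}
{\rm (i)} One $D$-module over the K\"ahler moduli space
$\cM=\PP(1,d)\setminus\{\text{two points}\}$ restricts to the ambient quantum
$D$-module of $X$ near the large radius limit, and to the narrow quantum
$D$-module of $(\CC^N,W,\bmu_d)$ near the orbifold point.

{\rm (ii)} Analytic continuation identifies the two $\hGamma$-integral
structures, and acts on numerical $K$-groups by Orlov equivalence.
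\end{thm}

The proof has three steps.
\begin{enumerate}
\item All the FJRW hypergeometric series that we need are columns of
$\exp(-u\Sh/z)$, for an elementary difference operator $\Sh$. Localization shows
that $\Sh$ stays regular at $z=0$ after conjugation by the fundamental solution.
The mirror theorem for all columns follows at once.
\item The inverse of $\Phi_l$ sends $E$ to $\bigoplus_{n>-l}R\Gamma(X,E(n))$. On
Chern characters this is a geometric series. We use its sum, times the Hilbert
series of $X$, as a Mellin-Barnes kernel. The residues on the right are then the
Orlov transform of the GW series, and those on the left are the FJRW series.
No connection matrix has to be computed and compared with a functor.
\item We \emph{define} the global local system by gluing with Orlov equivalence.
By (2) the hypergeometric series are global sections. They generate a filtration,
whose Rees module is the required $D$-module.
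\end{enumerate}

\subsection{Earlier work}
The quintic was treated, without integral structures, by Chiodo-Ruan \cite{CR}.
The proof in \cite{CIR} rests on Givental's Lagrangian cones and the theorem of
Chiodo-Zvonkine \cite{CZ}. It builds an equivariant multi-GKZ system of rank $d$,
identifies it with two twisted theories by Birkhoff factorization, computes the
Orlov images of Koszul factorizations, and passes to a quotient of the
non-equivariant limit. A second proof, by Lee-Priddis-Shoemaker \cite{LPS} and
Shoemaker \cite{Sho}, allows larger symmetry groups. It goes through a comparison
with local GW theory, the crepant transformation conjecture and quantum Serre
duality. We need neither chain of results. An equivariant parameter appears only
inside step (1).

Several ideas are borrowed. Step (1) adapts to spin curves Iritani's proof of the
toric mirror theorem \cite{Ir3}, which uses the shift operators of Braverman,
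Maulik, Okounkov and Pandharipande (see \cite{BMO}). The extended state space and
the vanishing argument in Lemma \ref{lem:operations}(iii) come from
\cite{CR,CIR}; for a formulation with one distinguished marking, compare
\cite{BCT}. Ross-Ruan \cite{RR} proved the FJRW mirror theorem by graph space
localization and wall-crossing. The Mellin-Barnes method was related to derived
equivalences by Horja \cite{Ho} and Borisov-Horja \cite{BH}. That convergence of
such an integral reflects the grade restriction rule of Herbst-Hori-Page
\cite{HHP} is due to Hori-Romo \cite{HR}; see also Knapp-Romo-Scheidegger
\cite{KRS} and Aleshkin-Liu \cite{AL}, whose wall-crossing for central charges is
closest to step (2). Euler characteristics and hypergeometric monodromy are
compared in \cite{Go,TU}.

Beyond the foundations of the two theories, we quote the GW mirror theorem in the
form used by \cite{CIR}, Orlov's theorem, and the properties of Chern characters
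listed in \S\ref{ss:branes}. We follow the definitions of \cite{CIR} but do not
rely on its results.

\subsection{Plan of the paper}
Section \ref{s:setup} fixes conventions and states the theorem. Sections
\ref{s:mirror}, \ref{s:orlov} and \ref{s:global} carry out the three steps. At the
end we deduce the two complements of \cite{CIR}, on monodromy and on big quantum
$D$-modules.

\medskip
\noindent{\bf Notation}

\smallskip
\begin{tabular}{ll}
$q_j$, $\zeta$, $\hc$ & $w_j/d$, \ $e^{2\pi\iu/d}$, \ $N-2$\\
$N_k$ & number of $j$ with $kq_j\in\ZZ$; $k$ is \emph{narrow} if $N_k=0$,
otherwise \emph{broad}\\
$\delta(k)$ & $\sum_j\fr{kq_j}\in\ZZ$, where $\fr{\cdot}$ is the fractional part\\
$\Pi(y)$ & $\prod_j(1-y^{-w_j})$\\
$v$, $u$, $\xi$, $D$ & co-ordinate on $\PP(1,d)$, \ $v^{-1/d}$, \ $\log v$, \
$\partial/\partial\xi$\\
$v_c$, $\cM$ & $d^{-d}\prod_jw_j^{w_j}$, \ $\PP(1,d)\setminus\{0,v_c\}$, with
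orbifold point $u=0$
\end{tabular}

\section{$\hGamma$-integral structures and the main theorem}\label{s:setup}

\subsection{State spaces}
Sectors are indexed by $k\in\ZZ/d$. Degrees are complex degrees, and $\Gr$ is the
grading operator.

The narrow FJRW state space $H_\nar$ has one basis vector $\phi_{k-1}$ in each
narrow sector $k$. Here $\deg\phi_k=\delta(k)$, the unit is $\phi_0$, and
$(\phi_{k-1},\phi_{h-1})$ is $1/d$ if $k+h=0$ and zero otherwise. In $H_\nar$ we
read $\phi_{k-1}$ as $0$ for broad $k$. The genus zero invariants with entries
$\phi_{k_i}$ are integrals of $\psi$-classes against
$\prod_jc_{\rm top}(R^1\pi_*\cL^{w_j})$ \cite{FJR,CIR}. They are taken over the
stack of orbicurves with a root $\cL^d\cong\omega_{\log}$ of age $(k_i+1)/d$
modulo $\ZZ$ at the $i$th marking. When non-empty, this stack has coarse space
$\ov\cM_{0,n}$ and degree $1/d$ over it \cite{Ch}.

For broad $k$, the sector $X_k$ of the inertia stack of $X$ has dimension $N_k-2$.
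Let $\unit_k$ be its identity class and $p=c_1(\cO(1))$. The ambient part
$H_\amb$ of the Chen-Ruan cohomology has the basis $p^i\unit_k$,
$0\le i\le N_k-2$, of degrees $i+\delta(k)$. It carries the orbifold Poincar\'e
pairing.

We write $H'$ for either space. Both pairings are non-degenerate and pair degree
$m$ with degree $\hc-m$. From $\sum_kN_k=d$ we get $\dim H_\amb=\dim H_\nar$.

\subsection{Quantum $D$-modules}\label{ss:qdm}
The correlators with entries in $H'$ define a product $\bullet$ on $H'$ depending
on $t\in H'$. The Novikov variable is set to $1$. The quantum $D$-module $QDM$ is
the trivial bundle with fibre $H'$ over the space of $(t,z)$, with the quantum
connection and a pairing. For $t$ of degree one they are
\[
\nabla=\mathsf d+\frac1z(\mathsf dt\,\bullet)+\Gr\frac{\mathsf dz}z,\qquad
P(s_1,s_2)=(2\pi\iu z)^{\hc}\bigl(s_1(-z),s_2(z)\bigr).
\]
The fundamental solution is defined by
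\[
(L(t,z)\alpha,\beta)=(\alpha,\beta)+\sum_n\frac1{n!}
\Bigl\langle\frac{\alpha}{-z-\psi},t,\dots,t,\beta\Bigr\rangle_{0,n+2}.
\]
We recall its standard properties \cite{FJR,Ir1,Ir2}:
\[
z\partial_\beta L=-\beta\bullet L,\qquad
(L(t,-z)\alpha,L(t,z)\beta)=(\alpha,\beta),\qquad
L^{-1}1=1+t/z+O(z^{-2}).
\]
For $t$ of degree one, the coefficient of $z^{-n}$ in $L$ raises degrees by $n$.
In GW theory, if $t^1$ is the coefficient of $p$ in $t$, then $Le^{t^1p/z}$ is a
power series in $e^{t^1/d}$ and the other co-ordinates. In formulas common to both
theories we put $p=0$ on the FJRW side.

Let $g$ act on sector $k$ by $\zeta^{-k}$. The \emph{Galois action} on $QDM$ is
generated by $(\alpha,t)\mapsto(g\alpha,Gt)$, where $Gt=gt+2\pi\iu p$ in GW theory
and $Gt=\zeta gt$ in FJRW theory. One has
\begin{equation}\label{eq:galoisL}
L(Gt,z)\,g=g\,L(t,z)\,e^{-2\pi\iu p/z}.
\end{equation}
For GW theory see \cite[\S2]{Ir1}. For FJRW theory this is the selection rule
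$2+\sum k_i\equiv0 \bmod d$.

\subsection{Branes and integral structure}\label{ss:branes}
Put $S=\CC[x_1,\dots,x_N]/(W)$. A graded matrix factorization
$\cdots\to E^{-1}\to E^0\to E^1=E^{-1}(d)\to\cdots$ gives the graded $S$-module
$\operatorname{coker}(E^{-1}\to E^0)$.

\begin{thm}[Orlov {\cite[Theorems 2.5, 3.10]{Or}}; see also \cite{BS}]
\label{thm:orlov}
The cokernel identifies $\MF$ with the quotient of $D^b(\operatorname{gr}S)$ by
the perfect complexes. For each $l\in\ZZ$, the functor
$E\mapsto\bigoplus_{n>-l}R\Gamma(X,E(n))$ from $D^b(X)$ to
$D^b(\operatorname{gr}S)$ induces an equivalence $\Phi_l^{-1}\colon D^b(X)\to\MF$.
\end{thm}

The indexing is that of \cite{CIR}: $\Phi_l$ sends the shifted residue field
$\CC(l)$ to $\cO(l)[1]$.

Both categories have Chern characters with values in the full state spaces. For a
matrix factorization $E$ and narrow $k$, the coefficient $\ch(E)_k$ of
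$\phi_{k-1}$ is the supertrace of $\zeta^k$ on the fibre of $E^0\oplus E^1$ at the
origin, where $\zeta$ acts in degree $n$ by $\zeta^{-n}$. In both theories
$\ch(E(1))=Y\ch(E)$, where
\[
Y=\zeta^ke^p\quad\text{on sector }k.
\]
We use three known facts.
\begin{itemize}
\item[(C1)] The Euler pairing is a bilinear form $\chi$ in the Chern characters.
For $X$ this is orbifold Riemann-Roch, and we put
$\chi_X(\alpha)=\chi(\ch\cO,\alpha)$. For $\MF$ it is due to Walcher \cite{Wa} and
Polishchuk-Vaintrob \cite[Theorem 4.2.1]{PV1}, and on $H_\nar$ it reads
\[
\chi(\alpha,\beta)=\frac1d\sum_{k\text{ narrow}}
\frac{\alpha_{-k}\,\beta_k}{\Pi(\zeta^k)}.
\]
\item[(C2)] The factorizations corresponding to the modules $\CC(n)$ have Chern
characters in $H_\nar$ \cite[Proposition 4.3.4]{PV1}.
\item[(C3)] $\Phi_l$ identifies the kernels of $\ch$ on $K_0\otimes\CC$. Indeed
$\Phi_l$ lifts to dg categories \cite{BFK}, and both Chern characters are the
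categorical one with values in Hochschild homology (see \cite{PV1} and
\cite[\S2]{PV2} for $\MF$, and \cite{CKS} for $X$).
\end{itemize}

On sector $k$ the Gamma class is
$\hGamma=\prod_j\Gamma(1-\fr{kq_j}+w_jp)/\Gamma(1+dp)$. Let $\inv^*$ exchange the
sectors $k$ and $-k$. Let $\deg_0$ be $2i$ on $p^i\unit_k$ and $-2$ on $H_\nar$.
Then
\[
\Psi(t,z)=(2\pi\iu)^{-\hc}\,L(t,z)\,z^{-\Gr}\,\hGamma\,
(2\pi\iu)^{\deg_0/2}\inv^*
\]
is a flat frame of $QDM$. The \emph{$\hGamma$-integral structure} consists of the
sections $\frs(E)=\Psi\ch(E)$ with $\ch(E)\in H'$. It is the image of the lattice
$\Lambda=H'\cap\ch(K_0)$, which is the group of numerical classes of such branes.
Since $\inv^*Y=ge^p\inv^*$, formula \eqref{eq:galoisL} becomes
\begin{equation}\label{eq:galois}
\Psi(Gt,z)\,Y=g\,\Psi(t,z).
\end{equation}

\begin{lem}\label{lem:pairing}
$P(\Psi\alpha,\Psi\beta)$ equals $\chi(\alpha,\beta)$ in GW theory and
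$-\chi(\alpha,\beta)$ in FJRW theory.
\end{lem}
\begin{proof}
The GW case is the basic property of the Gamma class \cite[\S3]{Ir2}. In FJRW
theory $\deg\phi_{k-1}=\delta(k)-1$, so the reflection formula gives
\[
P(\Psi\alpha,\Psi\beta)=\frac1d\sum_{k\text{ narrow}}(-1)^{\delta(k)-1}
\alpha_{-k}\beta_k\prod_j\frac1{2\iu\sin\pi\fr{kq_j}}.
\]
Now $\prod_j2\iu\sin\pi\fr{kq_j}=(-1)^{\delta(k)}\Pi(\zeta^k)$, and (C1) applies.
\end{proof}

\subsection{Statement of the main theorem}
Let $\gamma_l$ be a path in the $\xi$-plane from a real point $\xi\ll0$ to a real
point $\xi\gg0$ which crosses the line $\Re\xi=\log v_c$ once, inside the strip
\begin{equation}\label{eq:window}
2\pi(l-1)<\Im\xi<2\pi l.
\end{equation}
The following is \cite[Theorem 2.23]{CIR}, together with the assertion on Orlov
equivalence in \cite[Theorem 2.26]{CIR}. The convergence of the pulled-back quantum
$D$-modules is part of the statement.

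\begin{thm}\label{thm:main}
There is a vector bundle $\cF$ on $\cM\times\CC_z$ with a flat connection $\nabla$
having simple poles along $z=0$, a flat $(-1)^{\hc}$-symmetric non-degenerate
pairing $P\colon(-)^*\cF\otimes\cF\to z^{\hc}\cO$, where $(-)$ is $z\mapsto-z$,
and a $\ZZ$-local system $F_\ZZ$ of flat sections, of full rank over
$\cM\times\CC^\times$, with the following properties.

{\rm (i)} Near $u=0$ there is a mirror map $\tau_\FJRW=-u\phi_1+O(u^2)$, with
values of degree one, such that
$(\cF,\nabla,-P,F_\ZZ)\cong\tau_\FJRW^*(QDM_\nar/\langle G\rangle)$.

{\rm (ii)} Near $v=0$ there is a mirror map $\tau_\GW=p\log v+O(v^{1/d})$, with
values of degree one, such that
$(\cF,\nabla,P,F_\ZZ)\cong\tau_\GW^*(QDM_\amb/\langle G\rangle)$.

{\rm (iii)} A factorization $E$ has narrow Chern character if and only if
$\Phi_lE$ has ambient Chern character. In that case $\frs(E)$ continues along
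$\gamma_l^{-1}$ to $\frs(\Phi_lE)$.
\end{thm}

\begin{rem}
Fractional powers of $v$ occur only in the twisted sector components of
$\tau_\GW$. The sign in (i) is given in \cite{CIR} as $(-1)^{N-1}$. With the
conventions used there and here it is $-1$ for every $N$; the difference comes
from interchanging the arguments of $\chi$, which is $(-1)^N$-symmetric. As a
check, take the plane cubic and $I=z^{-\Gr}I_0$, with $I_0$ as below. Then
$(I(-z),zDI(z))$ equals $3/(1-27v)=-u^3/9+\cdots$ in GW theory and $u^3/9+\cdots$
in FJRW theory.
\end{rem}

\section{Computing FJRW theory with a shift operator}\label{s:mirror}

\subsection{The hypergeometric series}
For an integer $0\le a<d$ put
\[
B_a(s)=e^{s\xi}\,\frac{\Gamma(1+a+ds)}{\prod_j\Gamma(1+\fl{aq_j}+w_js)}.
\]
Its poles are simple and lie among the points $k/d$ with $k<-a$. Summing over
integers $k$, define
\[
\Hf_a^\GW=\sum_{\substack{k\ge-a\\ k\text{ broad}}}
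B_a\Bigl(\frac kd+\frac p{2\pi\iu}\Bigr)\unit_k,\qquad
\Hf_a^\FJRW=2\pi\iu\,d\sum_{\substack{k<-a\\ k\text{ narrow}}}
\Res_{s=k/d}B_a(s)\ \phi_{k-1}.
\]
In both theories
\begin{equation}\label{eq:Hmonodromy}
\Hf_a(\xi+2\pi\iu)=Y\,\Hf_a(\xi).
\end{equation}
Set $I_a=\hGamma(2\pi\iu)^{\deg_0/2}\inv^*\Hf_a$, so that
$\Psi(t,1)\Hf_a=(2\pi\iu)^{-\hc}L(t,1)I_a$. Explicitly,
\begin{align}
I_a^\GW&=v^{p-a/d}\bigl(\unit_a+O(v^{1/d})\bigr)\qquad(a\text{ broad}),
\label{eq:IGW}\\
I_a^\FJRW&=u^{a+1}\sum_{\substack{k>a\\ k\text{ narrow}}}
\frac{(-u)^{k-a-1}}{(k-a-1)!}\prod_j\ \prod_{i\in\ZZ,\ aq_j<i<kq_j}(i-kq_j)\
\phi_{k-1}.\label{eq:IFJRW}
\end{align}

\begin{thm}[{\cite[Theorem 4.6, Proposition 2.4]{Ir2}}, based on
\cite{CCLT,CCIT}]\label{thm:GW}
There is a series $\tau_\GW=p\log v+O(v^{1/d})$ of degree one such that, for broad
$a$, the vector $L(\tau_\GW,1)I_a^\GW$ has no component of degree greater than
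$\delta(a)$.
\end{thm}

In \cite{Ir2} the variable $z$ is kept: $L(\tau_\GW,z)z^{\delta(a)-\Gr}I_a$ is
polynomial in $z$ and homogeneous of degree $\delta(a)$. The rest of this section
proves the FJRW analogue.

\begin{thm}\label{thm:FJRW}
There is a series $\tau_\FJRW=-u\phi_1+O(u^2)$ of degree one such that, for all
$a$, the vector $L(\tau_\FJRW,1)I_a^\FJRW$ has no component of degree greater than
$\delta(a)$.
\end{thm}

\subsection{Equivariant operations}\label{ss:operations}
Let $\ov H$ be the free $\CC[\lambda]$-module on symbols $\phi_k$ for \emph{all}
$k\in\ZZ/d$, graded by $\deg\phi_k=\delta(k)$ and $\deg\lambda=1$. We also put
$\deg z=1$. The map $\pr\colon\ov H\to H_\nar$ sets $\lambda=0$ and kills
$\phi_{k-1}$ for broad $k$.

Consider genus zero spin curves $(C,\sigma_0,\dots,\sigma_n,\cL)$, $n\ge2$, with
age $(k_i+1)/d$ at the \emph{inputs} $\sigma_1,\dots,\sigma_n$. The age at the
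\emph{output} $\sigma_0$ is then $-(k+1)/d$, where $k=\sum k_i$. Let
$\cL_j\subset\cL^{w_j}$ be the subsheaf of sections vanishing at the inputs. The
$(d/w_j)$th power of a global section of $\cL_j$ is a section of
$\omega(\sigma_0)$ on the coarse curve, and is therefore zero. So
$H^0(C,\cL_j)=0$, and $E_j=R^1\pi_*\cL_j$ is a vector bundle.

Give $E_j$ the equivariant weight $q_j\lambda$, and let
$e_\lambda\in H^*(\ov\cM_{0,n+1})[\lambda]$ be the Euler class of
$\bigoplus_jE_j$. For $\gamma\in H^*(\ov\cM_{0,n+1})$ define a
$\CC[\lambda]$-multilinear operation on $\ov H$ by
\[
[\phi_{k_1},\dots,\phi_{k_n};\gamma]
=\Bigl(\int_{\ov\cM_{0,n+1}}\gamma\,e_\lambda\Bigr)\phi_k.
\]

\begin{lem}\label{lem:operations}
{\rm (i)} The class $e_\lambda$ has degree $\sum_i\delta(k_i)-\delta(k)$.

{\rm (ii)} On a boundary divisor, $e_\lambda$ is the product of the classes of the
two components. The node is an input of the component containing $\sigma_0$, and
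the output of the other.

{\rm (iii)} The map $\pr$ carries these operations to the FJRW correlators, with
the entry at $\sigma_0$ dualized by the pairing.
\end{lem}
\begin{proof}
(i) Because $1/q_j\in\ZZ$, the least vanishing order of a local section of
$\cL_j$, measured in $\cL^{w_j}$, is $q_j+\fr{k_iq_j}$ at an input and
$1-q_j-\fr{kq_j}$ at the output. As $\deg\cL^{w_j}=(n-1)q_j$, Riemann-Roch gives
$\operatorname{rank}E_j=\sum_i\fr{k_iq_j}-\fr{kq_j}$.

(ii) If $C=C'\cup C''$ with $\sigma_0\in C'$, restriction to $C''$ gives an exact
sequence $0\to\cL_j'\to\cL_j\to\cL_j''\to0$ of the sheaves attached to the three
curves. All $H^0$ vanish, so the $H^1$ form a short exact sequence.

(iii) Only narrow outputs survive $\pr$. At a narrow marking all sections vanish
automatically. So if the inputs are narrow too, then $E_j=R^1\pi_*\cL^{w_j}$, and
the degree $1/d$ of the moduli stack cancels the factor $d$ in the inverse pairing.
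Suppose instead that $(k_i+1)q_j\in\ZZ$ for some $i,j$. Exchanging the roles of
$\sigma_0$ and $\sigma_i$ shows $H^0(C,\cL_j(\sigma_i))=0$. Hence
$\cL^{w_j}|_{\sigma_i}$ is a line subbundle of $E_j$. A power of it is trivialized
by the residue, so $e_\lambda$ vanishes at $\lambda=0$.
\end{proof}

Let $t\in\ov H$ have formal co-ordinates in the $\CC$-basis $\lambda^m\phi_k$, and
write $t^n$ for $n$ entries equal to $t$. Define
$\alpha\bullet\beta=\sum_{n\ge0}\frac1{n!}[\alpha,\beta,t^n;1]$ and
\[
M_t\alpha=\alpha+\sum_{n\ge1}\frac1{n!}\Bigl[\alpha,t^n;\frac1{z-\psi_0}\Bigr],
\qquad
L_t\alpha=\alpha+\sum_{n\ge1}\frac1{n!}\Bigl[\alpha,t^n;\frac1{-z-\psi_1}\Bigr].
\]
The class $\psi_0$ is the sum of the boundary divisors separating $\sigma_0$ from
$\sigma_1,\sigma_2$, and $\psi_1$ is the sum of those separating $\sigma_1$ from
$\sigma_0,\sigma_2$. So (ii) gives
\begin{equation}\label{eq:qde}
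z\partial_\beta M_t=M_t\circ(\beta\bullet),\qquad
z\partial_\beta L_t=-(\beta\bullet)\circ L_t.
\end{equation}
It follows that $M_tL_t=\id$ and, by equality of mixed derivatives, that the
operators $\beta\bullet$ commute. By (i), $\beta\bullet\phi_0=\beta$ at $t=0$, and
$L_t$ preserves degrees when $t$ has degree one. By (iii),
$\pr\circ L_t=L(\pr t,z)\circ\pr$.

\subsection{The shift operator}
Define a $\CC[z^{\pm1}]$-linear operator on $\ov H[z^{\pm1}]$ by
\[
\Sh\bigl(c(\lambda)\phi_k\bigr)
=c(\lambda-z)\prod_{j:\,(k+1)q_j\in\ZZ}q_j(\lambda-z)\ \phi_{k+1}.
\]
It has degree one, since $\delta(k+1)+N_{k+1}=\delta(k)+1$.

\begin{pro}\label{pro:shift}
The operator $\Sh_t=L_t\,\Sh\,M_t$ involves no negative powers of $z$.
\end{pro}
\begin{proof}
Let $\CC^\times$ act on $\PP^1$ with tangent weight $z$ at $0$. For $n\ge1$ let
$\cG_n$ be the space of genus zero, degree one stable maps
$f\colon(C,\sigma_0,\dots,\sigma_n)\to\PP^1$ with $f(\sigma_1)=0$ and
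$f(\sigma_0)=\infty$. It is a smooth projective variety, being the fibre of the
Fulton-MacPherson space $\PP^1[n+1]$ over a pair of distinct points.

Repeat the construction of \S\ref{ss:operations} with roots
\[
\cL^d\cong\omega_{\log}\otimes f^*\cO(-[0]).
\]
The age at the output is now $-(k+2)/d$. In genus zero such a root exists and is
unique up to isomorphism, so the roots form a stack with a $\CC^\times$-action and
coarse space $\cG_n$. Since $f^*\cO(-[0])$ embeds in $\cO_C$, we still have
$H^0(C,\cL_j)=0$. The $E_j$ are thus equivariant vector bundles. For inputs
$c_i(\lambda)\phi_{k_i}$, the equivariant integral
\begin{equation}\label{eq:graph}
\Bigl(\int_{\cG_n}e_\lambda\prod_{i=1}^n
c_i\bigl(\lambda-\mathrm{ev}_i^*[0]\bigr)\Bigr)\phi_{k+1}
\end{equation}
is a polynomial in $\lambda$ and $z$. We compute it by localization on $\cG_n$.

A fixed component is given by distributing $\sigma_2,\dots,\sigma_n$ between $0$
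and $\infty$. The curve consists of $\PP^1$ and a contracted curve over each of the
two points that receives one of these markings. The normal directions smooth the
nodes, with Euler classes $z-\psi$ over $0$ and $-z-\psi$ over $\infty$. As in
Lemma \ref{lem:operations}(ii), $e_\lambda$ is the product of three factors.

Over $\infty$ the bundle $\cO(-[0])$ has weight zero, and the factor is
$e_\lambda$. Over $0$ it has weight $-z$, so $\cL^{w_j}$ acquires the weight
$-q_jz$. The factor there is $e_{\lambda-z}$, and the inputs there contribute
$c_i(\lambda-z)$.

For the factor of $\PP^1$, let $h$ be the sum of the $k_i$ lying over $0$, and let
$y$ be the co-ordinate. The sections of $\cL^{w_j}$ over $\CC^\times$ are spanned by
\[
y^b(\mathsf dy/y)^{q_j},\qquad b\in(h+2)q_j+\ZZ,
\]
of weight $-bz$. Such a section vanishes at $0$ when $b>q_j$ and is regular at
$\infty$ when $b\le0$. So those with $0<b\le q_j$ form a basis of
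$H^1(\PP^1,\cL_j)$. As $b\in q_j\ZZ$, only $b=q_j$ is possible, and it occurs exactly
when $(h+1)q_j\in\ZZ$. The factor is therefore
$\prod_{j:\,(h+1)q_j\in\ZZ}q_j(\lambda-z)$.

Now take the inputs $\alpha,t,\dots,t$ in \eqref{eq:graph}, divide by $(n-1)!$ and
sum over $n$. The curves over $0$ give $M_t\alpha$ with $\lambda$ replaced by
$\lambda-z$. Together with $\PP^1$ they give $\Sh M_t\alpha$, and the curves over
$\infty$ apply $L_t$. The sum is $\Sh_t\alpha$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:FJRW}}
By \eqref{eq:qde}, $z\partial_\beta\Sh_t=[\Sh_t,\beta\bullet]$. Hence
$\Sh_t|_{z=0}$ commutes with every $\beta\bullet$. The map
$\beta\mapsto\beta\bullet\phi_0$ is invertible, so there is a unique $\eta(t)$ with
$\eta(t)\bullet\phi_0=\Sh_t\phi_0|_{z=0}$. Evaluating on the vectors
$\beta\bullet\phi_0$ gives
\[
\Sh_t\equiv\eta(t)\bullet\pmod z.
\]
We have $\eta(0)=\phi_1$, and $\eta(t)$ has degree one when $t$ does. The formal
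solution of
\[
\partial_u\tau=-\eta(\tau),\qquad\tau(0)=0
\]
is therefore a series $\tau=-u\phi_1+O(u^2)$ of degree one. Put
$U=L_\tau\exp(-u\Sh/z)$. Then
\[
\partial_uU=\frac{(\eta(\tau)\bullet)-\Sh_\tau}{z}\,U,\qquad U|_{u=0}=\id.
\]
The fraction preserves $\ov H[z][\![u]\!]$, and hence so does $U$. Thus $U\phi_a$
has no negative powers of $z$ and is homogeneous of degree $\delta(a)$. Apply $\pr$,
set $z=1$ and put $\tau_\FJRW=\pr\tau$. We find that
$L(\tau_\FJRW,1)\pr(e^{-u\Sh}\phi_a)$ has no component of degree greater than
$\delta(a)$. Finally,
\[
\Sh^{k-a-1}\phi_a=\prod_{a<m<k}\ \prod_{j:\,mq_j\in\ZZ}
q_j\bigl(\lambda-(k-m)z\bigr)\ \phi_{k-1}.
\]
Writing $i=mq_j$ and comparing with \eqref{eq:IFJRW} gives
$u^{a+1}\pr(e^{-u\Sh}\phi_a)=I_a^\FJRW$ at $z=1$. \qed

\section{Orlov equivalence as a Mellin-Barnes kernel}\label{s:orlov}

\subsection{Hilbert series}
Fix $l$. For narrow $k$ put
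\[
\kappa_k(y)=\Pi(\zeta^k)\,\frac{(\zeta^{-k}y)^{1-l}}{1-\zeta^{-k}y}.
\]
On the cohomology of $X$ the eigenvalues of $Y$ are roots $\zeta^m$ with $m$ broad,
so $\kappa_k(Y)$ is defined. Set
\[
\KK_l(\alpha)=\sum_{k\text{ narrow}}
\chi_X\bigl(\kappa_k(Y)\alpha\bigr)\,\phi_{k-1}.
\]
By inspection $\KK_l=Y^{l-1}\KK_1Y^{1-l}$.

\begin{pro}\label{pro:K}
The map $\KK_l\colon H_\amb\to H_\nar$ is an isomorphism preserving $\chi$. An
object $E\in D^b(X)$ has ambient Chern character if and only if $\Phi_l^{-1}E$ has
narrow Chern character, and then $\ch(\Phi_l^{-1}E)=\KK_l\ch(E)$. In particular
$\KK_l$ identifies the two lattices $\Lambda$.
\end{pro}
\begin{proof}
For $Q\in D^b(\operatorname{gr}S)$ let
$h_Q(y)=\sum_{i,n}(-1)^i\dim H^i(Q)_n\,y^{-n}$. By the syzygy theorem $\Pi h_Q$ is
a Laurent polynomial. Its value at a narrow $\zeta^k$ is additive in $Q$. It
vanishes on perfect complexes, since $\Pi h_{S(n)}=y^n(1-y^{-d})$. On the cokernel
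of a matrix factorization it is the supertrace defining $\ch_k$. So it computes
$\ch_k$ of the image of any $Q$ in $\MF$. For
$Q=\bigoplus_{n>-l}R\Gamma(X,E(n))$ we have
\[
h_Q(y)=\sum_{n>-l}\chi_X(Y^n\ch E)\,y^{-n}
=\chi_X\Bigl(\frac{(Y/y)^{1-l}}{1-Y/y}\ch E\Bigr).
\]
Hence $\KK_l\ch(E)$ is the narrow part of $\ch(\Phi_l^{-1}E)$, for every $E$.

Identify the two groups $K_0\otimes\CC$ by $\Phi_l$, and let $A$ be the span of the
classes $[\cO(n)]$. For $E=\cO(n)$, the complex $Q$ agrees with $S(n)$ in high
degrees, so its class in $\MF$ is a combination of the $[\CC(m)]$. By (C2) the
elements of $A$ have narrow Chern characters in $\MF$. On $X$ their Chern
characters fill $H_\amb$, by polynomial interpolation in $Y$. As $\Phi_l$ is an
equivalence, $\KK_l$ preserves $\chi$ on $H_\amb$. It is therefore injective, and
bijective for dimension reasons.

Consequently the classes with ambient Chern character, and the classes with narrow
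Chern character, both form the subspace $A+\ker\ch$. By (C3) this is the same
subspace on the two sides.
\end{proof}

The Hilbert series of $S$ itself is
\[
h(y)=(1-y^{-d})/\Pi(y).
\]
It vanishes to order $1-N_m$ at $\zeta^m$ and has no other zeros or poles on $\PP^1$.
Its regularity at $y=0$ uses the Calabi-Yau condition.

\begin{lem}\label{lem:residue}
If $f$ is holomorphic near the broad roots $\zeta^m$, then
\[
\chi_X\bigl(f(Y)\ch\cO\bigr)
=\sum_{m\text{ broad}}\Res_{y=\zeta^m}f(y)h(y)\frac{\mathsf dy}y.
\]
\end{lem}
\begin{proof}
Both sides depend linearly on a finite jet of $f$ at these roots. The jets of
$y^n$, $n\gg0$, span all such jets, and for these functions both sides equal
$\dim S_n$.
\end{proof}

\subsection{Analytic continuation}

\begin{pro}\label{pro:MB}
The series $\Hf_a^\GW$ converges for $|v|<v_c$, and $\Hf_a^\FJRW$ converges for
$|v|>v_c$. In the strip \eqref{eq:window}, $\KK_l\Hf_a^\GW$ and $\Hf_a^\FJRW$ are
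restrictions of one holomorphic function.
\end{pro}
\begin{proof}
By Gauss's multiplication formula, $B_a(s)$ is a constant times $(v/v_c)^s$ times
$d$ ratios $\Gamma(s+\alpha)/\Gamma(s+\beta)$ with $\alpha,\beta\in\frac1d\ZZ$.
Apply Stirling's formula, after the reflection formula if $\Re s<0$. At distance at
least $1/2d$ from $\frac1d\ZZ$ we obtain
\begin{equation}\label{eq:bound}
|B_a(s)|\le C(1+|s|)^C\,|v/v_c|^{\Re s}\,e^{-\Im s\,\Im\xi}.
\end{equation}
Cauchy's formula on circles of radius $1/2d$ now gives the convergence of both
series.

Fix a narrow $k$ and consider, along the downward line $\Re s=-(a+\frac12)/d$,
\[
Z(\xi)=\int B_a(s)\,(\kappa_kh)(e^{2\pi\iu s})\,\mathsf ds.
\]
The rational function $\kappa_kh$ is $O(y^{1-l})$ at $0$ and $O(y^{-l})$ at
$\infty$. By \eqref{eq:bound} the integrand decays exponentially in $|\Im s|$,
locally uniformly for $\xi$ in the strip \eqref{eq:window}. So $Z$ is holomorphic
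there. The same bound lets us move the line by integer steps to $+\infty$ if
$|v|<v_c$, and to $-\infty$ if $|v|>v_c$.

To the right of the line $B_a$ is holomorphic. The poles lie at $s=m/d$ with
$m\ge-a$ broad, because the pole of $\kappa_k$ is cancelled by a zero of $h$. Since
$\mathsf dy/y=2\pi\iu\,\mathsf ds$, Lemma \ref{lem:residue} gives
\[
Z=\chi_X\bigl(\kappa_k(Y)\Hf_a^\GW\bigr)\qquad(|v|<v_c).
\]

To the left, consider $s=m/d$ with $m<-a$. If $mq_j\in\ZZ$, then
$1+\fl{aq_j}+mq_j$ is an integer smaller than $1$. So $B_a$ vanishes to order
$N_m-1$ at $m/d$, and $B_a(s)h(e^{2\pi\iu s})$ is holomorphic. Only the poles of
$\kappa_k$ remain, at $m\equiv k\bmod d$. Since $(\kappa_kh)(\zeta^k)=-d$,
\[
Z=2\pi\iu\,d\sum_{m<-a,\ m\equiv k}\ \Res_{s=m/d}B_a(s)\qquad(|v|>v_c).
\]
These are the coefficients of $\phi_{k-1}$ in $\KK_l\Hf_a^\GW$ and in $\Hf_a^\FJRW$.
\end{proof}

\section{Gluing the global $D$-module}\label{s:global}

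\subsection{The filtrations near the limit points}
Let $\heartsuit$ stand for GW or FJRW, write $\tau=\tau_\heartsuit$, and let
$H'_{\le m}$ be the part of $H'$ of degree at most $m$.

\begin{lem}\label{lem:local}
Near the limit point, $\tau$ and $L(\tau,z)$ converge, and
$\tau(\xi+2\pi\iu)=G\tau(\xi)$. The subbundles
$\cV_m^\heartsuit=\Psi(\tau,1)^{-1}H'_{\le m}$ of the trivial bundle satisfy
\begin{equation}\label{eq:hodge}
\mathsf d\cV_m\subset\cV_{m+1}\otimes\Omega^1,\qquad
\cV_m^\perp=\cV_{\hc-1-m}\ \text{ with respect to }\chi.
\end{equation}
The bundle $\cV_m^\heartsuit$ contains the sections
\begin{equation}\label{eq:generators}
D^i\Hf_a,\qquad a\text{ broad},\quad i+\delta(a)\le m,
\end{equation}
and in GW theory it is spanned by them.
\end{lem}
\begin{proof}
Write $L=L(\tau,1)$. Define an endomorphism $\mathbf I$ of $H'$ on the standard
basis by
\[
p^i\unit_a\mapsto v^{a/d}(D+a/d)^iI_a\quad\text{(GW)},\qquad
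\phi_a\mapsto u^{-a-1}I_a\quad\text{(FJRW)}.
\]
By \eqref{eq:IGW} and \eqref{eq:IFJRW}, $v^{-p}\mathbf I$ is a convergent series in
$v^{1/d}$ or $u$ with constant term $\id$. We have
$L\circ D=(D+(D\tau)\bullet)\circ L$, and $(D\tau)\bullet$ has degree one. So by
Theorems \ref{thm:GW} and \ref{thm:FJRW}, $L\mathbf I$ does not raise degrees. On
the other hand $v^{-p}L^{-1}-\id$ strictly raises them. Thus
\[
v^{-p}\mathbf I=(v^{-p}L^{-1})\,(L\mathbf I)
\]
is the block triangular decomposition of Gaussian elimination. Its factors are
rational functions of the product, regular at $\id$. Hence both converge, and
$L\mathbf I$ is invertible near the limit point. Convergence for all $z\ne0$ follows
by homogeneity. The same facts give the assertions on \eqref{eq:generators} and the
first half of \eqref{eq:hodge}.

The vector $LI_0$ has degree zero, so it is a multiple $c\cdot1$ of the unit. Then
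$I_0=c\,(1+\tau+\text{higher degrees})$. This shows that $\tau$ converges. By
\eqref{eq:Hmonodromy} we have $I_0(\xi+2\pi\iu)=ge^{2\pi\iu p}I_0(\xi)$, whence
$\tau(\xi+2\pi\iu)=G\tau(\xi)$.

Finally, homogeneity gives
\begin{equation}\label{eq:homog}
\Psi(\tau,z)=z^{-\Gr}\Psi(\tau,1).
\end{equation}
By Lemma \ref{lem:pairing}, $\Psi(\tau,1)$ therefore carries $\chi$ to a constant
multiple of $((-1)^{\Gr}\cdot,\cdot)$. This proves the second half of
\eqref{eq:hodge}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\noindent{\bf (Step 1) The local system.}
On each of the half-planes $\Re\xi<\log v_c$ and $\Re\xi>\log v_c$ take the constant
local system, with fibre $H_\amb$ and $H_\nar$ respectively, and divide by
\begin{equation}\label{eq:deck}
(\alpha,\xi)\sim(Y\alpha,\xi+2\pi\iu).
\end{equation}
We get local systems on $\{0<|v|<v_c\}$ and, since $Y^d=\id$ on $H_\nar$, on the
orbifold disc $\{|v|>v_c\}$. These two disjoint sets and the cut plane
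$\{0<\Im\xi<2\pi\}$ cover $\cM$. On the cut plane take the constant system $H_\amb$.
Glue it to the first system by the identity and to the second by $\KK_1$.

Call the result $V$. By Proposition \ref{pro:K} it carries a flat form $\chi$ and a
flat lattice $\Lambda$. Parallel transport along $\gamma_l$ is
$Y^{l-1}\KK_1Y^{1-l}=\KK_l$. By \eqref{eq:Hmonodromy} and Proposition \ref{pro:MB},
the two series $\Hf_a$ glue to a holomorphic section $\Hf_a$ of
$\cV=V\otimes\cO_\cM$.

\medskip
\noindent{\bf (Step 2) The filtration.}
Let $\cV_m\subset\cV$ be the saturation of the subsheaf generated by the sections
\eqref{eq:generators}. Since $\cM$ is a smooth connected orbicurve, $\cV_m$ is a
subbundle. It equals $\cV_m^\GW$ near $v=0$ by Lemma \ref{lem:local}. By the identity
theorem, \eqref{eq:hodge} holds on all of $\cM$.

Near $u=0$ the same lemma gives $\cV_m\subset\cV_m^\FJRW$ for all $m$. Taking
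orthogonal complements in the inclusion for $\hc-1-m$ gives the opposite inclusion.
So $\cV_m=\cV_m^\FJRW$ there.

\medskip
\noindent{\bf (Step 3) The Rees module.}
Pull $\cV$ back to $\cM\times\CC_z$ with its connection, and put
\[
\cF=\sum_mz^m\,\cV_m\otimes\cO_{\cM\times\CC},\qquad
P(s_1,s_2)=\chi\bigl(s_1(-z),s_2(z)\bigr),\qquad F_\ZZ=\Lambda.
\]
A local splitting of the filtration shows that $\cF$ is locally free. By the first
half of \eqref{eq:hodge} the connection has simple poles along $z=0$. By the second
half, $z^{-\hc}P$ is regular and non-degenerate. It has the required symmetry because
$\chi$ is $(-1)^{\hc}$-symmetric.

Near either limit point, \eqref{eq:homog} shows that the flat frame $\Psi(\tau,z)$
maps $\cF$ isomorphically onto
\[
\sum_mz^{m-\Gr}H'_{\le m}\otimes\cO=H'\otimes\cO=\tau^*QDM.
\]
It sends $\Lambda$ to the $\hGamma$-integral structure by definition, and matches the
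pairings with the signs of Lemma \ref{lem:pairing}. By \eqref{eq:galois} it carries
\eqref{eq:deck} to the Galois action. This proves (i) and (ii). Part (iii) is
Proposition \ref{pro:K}, since transport along $\gamma_l$ is $\KK_l$. \qed

\subsection{Monodromy}
Assume from now on that $\dim X>0$. Let $\gamma_{\rm CY}$ and $\gamma_{\rm LG}$ be the
positive loops around $v=0$ and $v=\infty$, and put
$\gamma_{\rm con}=\gamma_1^{-1}\circ\gamma_0$. Let $T_\cO$ be the spherical twist by
$\cO$. The rest of \cite[Theorem 2.26]{CIR} now follows quickly.

\begin{cor}
The loops $\gamma_{\rm CY}$, $\gamma_{\rm LG}$ and $\gamma_{\rm con}^{-1}$ act on $F_\ZZ$
by $\otimes\,\cO(-1)$, by the grading shift $(1)$ and by $T_\cO$. The monodromy
representation lifts to a homomorphism
$\pi_1(\cM)\to\operatorname{Auteq}(D^b(X))/[2]$.
\end{cor}
\begin{proof}
The first two assertions are \eqref{eq:deck}. Let
$b=\sum_k\Pi(\zeta^k)\phi_{k-1}$, the Chern character of the residue field. By
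definition $\KK_1\alpha-\KK_0\alpha=\chi_X(\alpha)\,b$. Also $\KK_0\ch\cO=-b$, because
$\Phi_0^{-1}\cO$ is given by the module $S_{>0}$. So
$\KK_0^{-1}\KK_1\alpha=\alpha-\chi_X(\alpha)\ch\cO$, which is the action of $T_\cO$.
The group $\pi_1(\cM)$ is generated by $\gamma_{\rm CY}$ and $\gamma_{\rm con}$ with the
single relation $(\gamma_{\rm CY}\circ\gamma_{\rm con})^d=1$. As in \cite{CIR}, the lift
exists by the isomorphism $(T_\cO\circ(\otimes\,\cO(1)))^d\cong[2]$ of Canonaco-Karp
\cite{CK}.
\end{proof}

\subsection{The big quantum $D$-modules}
For completeness we deduce the extension in \cite[Theorem 2.25]{CIR}, by the same
reconstruction method as there. We use the theorem of Hertling-Manin
\cite[Theorem 2.5, Lemma 3.2]{HM} in the following form. Suppose that a vector $e$ in a
fibre of $\cF|_{z=0}$ is cyclic for the operators $z\nabla_\partial$, and that the map
$\partial\mapsto z\nabla_\partial e$ on tangent vectors is injective. Then the germ of
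$(\cF,\nabla)$ has a universal unfolding, to which $P$ extends uniquely. An unfolding
is universal exactly when this map becomes bijective.

\begin{cor}
If $X$ is a manifold, the big quantum products on $H_\amb$ and $H_\nar$ converge. Over
the complement $\cM'$ of a finite subset of $\cM$, the data $(\cF,\nabla,P,F_\ZZ)$
extend to a complex manifold $\cM_{\rm ext}\supset\cM'$ of dimension $\dim H'$. Near the
two punctured discs, the mirror maps extend to local isomorphisms
$\cM_{\rm ext}\to H'/\langle G\rangle$ which identify the extension with the big quantum
$D$-modules, with the signs of Theorem \ref{thm:main}.
\end{cor}
\begin{proof}
Here $H_\amb=\CC[p]/(p^{\hc+1})$, so each $\cV_m/\cV_{m-1}$, $0\le m\le\hc$, has rank
one. Thus $H'$ has a basis $T_0=1,T_1,\dots,T_{\hc}$ with $\deg T_m=m$ in both theories.
The section $\Hf_0$ is annihilated by the operator
\[
\prod_j\prod_{b=0}^{w_j-1}(w_jD-b)-v\prod_{b=1}^d(dD+b),
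\]
which has regular singularities. Hence $\chi(\Hf_0,D^{\hc}\Hf_0)$ is a rational function
of $v$. It is non-zero at $v=0$ by \eqref{eq:IGW}. On the complement $\cM'$ of its zeros,
$e=\Hf_0$ satisfies the hypotheses above. By universality the local unfoldings patch
along $\cM'$, and the lattice extends by flatness.

It remains to prove convergence, since the big quantum $D$-modules then satisfy the
criterion for universality. Let $A$ be quantum multiplication by $D\tau$ at the point
$\tau+\sum_{m\ne1}t^mT_m$, where the $t^m$ are co-ordinates. The determinant
$\Delta=\det(T_0,AT_0,\dots,A^{\hc}T_0)$ has no zeros at $t=0$ on a small punctured
disc. So $T_m\bullet$ is the unique polynomial in $A$ of degree at most $\hc$ taking
$T_0$ to $T_m$. It is a rational function $R_m(A)$ with denominator $\Delta$, and
flatness gives
\[
\partial A/\partial t^m=D\bigl(R_m(A)\bigr)\qquad(m\ne1).
\]
By induction, the Taylor coefficients of $A$ in $t$ are meromorphic on the disc with no
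pole off the centre. They are also formal power series in $u$ or $v^{1/d}$, so they are
holomorphic. The Cauchy-Kovalevskaya theorem, applied to one $t^m$ at a time, gives
convergence for small $t$ uniformly on a circle. The maximum principle extends this to
the disc. Each $R_m(A)$ is then a formal power series and a quotient of convergent ones,
so it converges. Finally the $T_1$-co-ordinate of $\tau$ (its exponential in GW theory)
is a non-constant function on the disc, so the big product itself converges.
\end{proof}

\begin{rem}
In \cite{CIR} the extended mirror maps are called open embeddings. This holds where
$\tau$ is itself an embedding, which can fail. For the weights $(1,2,3)$, the map
$\tau_\FJRW$ vanishes to order four in $u$ and has degree two on coarse spaces.
\end{rem}

\end{document}
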